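# Convergence of latent mixing measures on infinite-dimensional spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the mixing measure of an infinite Gaussian mixture can be recovered in Wasserstein distance when its atoms belong to a Hilbert space. The atoms are observed in white noise, possibly through a mildly ill-posed operator. They range over an arbitrary closed convex subset $\Theta$ of a Sobolev ellipsoid of any positive order. We show that the minimax rate is $\max_{k\le \log n} k\,e_k(\Theta)/\log n$ up to powers of $\log\log n$, where $e_k(\Theta)$ are the entropy numbers. One Dirichlet process prior attains this rate for all such sets simultaneously. For Besov balls of smoothness $\beta$ on $[0,1]^d$, with $\beta/d\notin\{1/2,1\}$, the minimax rate and the posterior rate are both of exact order $(\log\log n/\log n)^{\min(\beta/d,1)}$.

## 1. Introduction

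In many hierarchical models the latent quantity attached to an individual is a curve, a surface or an image. The population is then described by a mixing measure on a function space. Dirichlet processes with function-valued atoms are a standard prior for this measure [10, 22].

This paper concerns the recovery of such a measure. Independent latent variables are drawn from an unknown distribution $G_0$ on a subset $\Theta$ of a Hilbert space, and each is seen once in Gaussian noise. The observations $X_1,\dots,X_n$ have density $p_{G_0}=\int f(\cdot|\theta)\,dG_0(\theta)$. We ask which feature of $\Theta$ governs the estimation of $G_0$, and whether the Dirichlet process posterior is optimal.

Nguyen [20] introduced the Wasserstein approach to this problem, with the aim of treating unboundedly many atoms in multidimensional or abstract spaces. His general contraction theorems allow abstract spaces. To yield a rate, however, they need an *inverse bound*, which controls $W_2(G,G_0)$ by a distance between $p_G$ and $p_{G_0}$. He proved such bounds on $\mathbb R^d$ and obtained the rate $(\log n)^{-1/2}$ for Gaussian kernels. That rate is minimax under moment conditions [6], while on a bounded interval the optimal $W_1$ rate is $\log\log n/\log n$ [27].

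Later work treats ordinary smooth kernels [9, 24], unknown covariance [3] and stronger transportation distances [19], always in a fixed finite dimension; see the survey [21]. Optimal dependence on the dimension is known for a bounded number of atoms [7], extending the univariate theory of [13, 27]. On function spaces, rates are known when the latent variables are observed without noise [15]. To our knowledge, the optimal rate for infinite Gaussian mixtures on such spaces has not been found, even for a Sobolev ball.

Our main result is that metric entropy determines the answer. Let $e_k(\Theta)$ be the smallest radius at which $2^k$ balls cover $\Theta$. For every closed convex subset $\Theta$ of a Sobolev ellipsoid of any positive order, the minimax Wasserstein risk is
$$
\max_{1\le k\le \log n}\ \frac{k}{\log n}\,e_k(\Theta) \tag{1}
$$
up to powers of $\log\log n$. A Dirichlet process posterior attains (1) without knowing $\Theta$.

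The two ends of the maximum have simple meanings. The term $k=1$ is the cost of deconvolution on a line. The term $k\approx\log n$ is the cost of learning $G_0$ from noiseless data. If $e_k\asymp k^{-s}$ with $s\le1$, Gaussian noise therefore changes the rate by at most iterated logarithms. If $s>1$, the infinite-dimensional problem is no harder than the univariate one.

Section 2 gives an inverse bound in terms of entropy numbers. Its main ingredient is a mollifier whose frequencies are adapted to $\Theta$ at every scale. Section 3 gives the posterior contraction theorem and the minimax lower bounds. Section 4 derives exact rates for smoothness classes and treats shape constraints. The proofs are in Section 5.

**Notation.** We write $|\cdot|$ for the Hilbert norm, $B$ for its closed unit ball, and $\mathcal P(\Theta)$ for the Borel probability measures on $\Theta$. The Hellinger distance is given by $h^2(p,p')=\frac12\int(\sqrt p-\sqrt{p'})^2$.

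The least number of translates of $A'$ that cover $A$ is $N(A,A')$. The polar of $A$ is $A^\circ=\{\xi:\sup_{x\in A}\langle\xi,x\rangle\le1\}$. Its Gaussian width is $w(A)=\mathbb E\sup_{x\in A}\langle g,x\rangle$, where $g$ is a standard normal vector. The *volume radius* of a $k$-dimensional convex set is the radius of a $k$-dimensional ball of the same volume. We write $v_k(A)$ for the supremum of the $k$-dimensional volume radii of $PA$ over orthogonal projections $P$ of rank $k$, with $v_k(A)=0$ if $k>\dim A$.

The constants $c,C,C'$, and those implicit in $\lesssim$ and $\asymp$, depend only on the constants in the assumptions in force. They do not otherwise depend on $\Theta$. We put $\ell=\log n$ and assume that $n$ exceeds such a constant.

## 2. Transportation distances for mixing measures on a Hilbert space

### 2.1. The model and a moment inequality

We identify the Hilbert space with $\ell_2$. Given $\theta$, an observation is
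$$
X=(\kappa_j\theta_j+Z_j)_{j\ge1},\qquad Z_j\ \text{i.i.d. } N(0,1).
$$

**Assumptions A.**

(A1) The $\kappa_j$ are known, and $c_0j^{-b}\le\kappa_j\le1$ for some $c_0>0$ and $b\ge0$.

(A2) For some $s_0>0$ and $R\ge1$, the set $\Theta$ is a nonempty closed convex subset of
$$
\Theta_*=\Big\{\theta:\sum_j j^{2s_0}\theta_j^2\le R^2\Big\}.
$$

These assumptions hold throughout. The case $\kappa_j\equiv1$ is the white noise model, and $b>0$ covers mildly ill-posed inverse problems. Any fixed noise level is accommodated by rescaling.

With respect to the law $\mu$ of $(Z_j)$, the likelihood is
$$
f_\theta(x)=f(x|\theta)=\exp\Big(\sum_j\kappa_j\theta_jx_j-\tfrac12|\kappa\theta|^2\Big).
$$
Gaussian integration gives, for $\theta,\theta'\in\Theta_*$ and every real $r$,
$$
\int f_\theta f_{\theta'}\,d\mu=e^{\langle\kappa\theta,\kappa\theta'\rangle},\qquad
\int f_\theta^{\,r}\,d\mu\le C_r,\qquad
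\|f_\theta-f_{\theta'}\|_{L^2(\mu)}\lesssim|\theta-\theta'|. \tag{2}
$$
For $G,G'\in\mathcal P(\Theta_*)$, the quantity $W_r^r(G,G')$ is the infimum of $\mathbb E|\theta-\theta'|^r$ over couplings of $G$ and $G'$. The measures need not be discrete. We also use the moment discrepancy in the first $D$ coordinates,
$$
\Delta_{D,J}(G,G')=\max\Big\{\Big|\int\theta^\beta\,d(G-G')\Big|:\ \beta\in\mathbb N_0^D,\ \textstyle\sum_j\beta_j\le J\Big\}.
$$

**Lemma 1.** *For all integers $D,J\ge1$,*
$$
\Delta_{D,J}(G,G')\le(CD^b\sqrt J)^J\,h(p_G,p_{G'}).
$$

### 2.2. Wasserstein identifiability and metric entropy

For $L\ge1$ define
$$
\Phi_L(\Theta)=\max_{1\le k\le L}\frac kL\,e_k(\Theta).
$$
The product $L\Phi_L$ is nondecreasing in $L$. Convexity gives $e_1(\Theta)\ge\operatorname{Diam}(\Theta)/4$, so $\Phi_L(\Theta)\ge\operatorname{Diam}(\Theta)/(4L)$. Sharper results hold under the following optional condition.

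**Condition (E).** For some $A<\infty$ and some $s>0$ with $s\notin\{1/2,1\}$, we have $e_k(\Theta)\le Ak^{-s}$ for all $k\ge1$.

**Theorem 1 (Inverse bound).** *Let $L\ge2$ be a power of two, and let $D=\lceil L^{2/s_0}\rceil$. Let $G_0\in\mathcal P(\Theta)$ and $G\in\mathcal P(\Theta_*)$ satisfy*
$$
\Delta_{D,CL}(G,G_0)\le L^{-CL} \tag{3}
$$
*for a sufficiently large integer constant $C$. Then:*

(a) $W_2(G,G_0)\lesssim(\log L)^{3/2}\Phi_L(\Theta)+L^{-2}$.

(b) *Under* (E), $W_2(G,G_0)\lesssim L^{-\min(s,1)}$.

*By Lemma 1, condition* (3) *holds whenever $h(p_G,p_{G_0})\le L^{-C'L}$, for a sufficiently large $C'$.*

**Remark.** (i) Only $G_0$ has to be supported on $\Theta$. This is the reason the posterior adapts to $\Theta$. The theorem applies equally to any estimator in $\mathcal P(\Theta_*)$ that has a polynomial Hellinger rate, however slow.

(ii) Truncation alone gives a weaker result. For a Sobolev ellipsoid of order $s$, keeping $d$ coordinates and treating them as a Euclidean ball leads to an error $d^{-s}+d/L$. This is at best of order $L^{-s/(s+1)}$.

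As in [20], the proof compares $G$ and $G_0$ after convolution with a mollifier. Here the mollifier needs two properties. Its frequencies must lie in a multiple of the polar of the parameter set, so that the convolution is nearly determined by moments of order $O(L)$. It must also resemble weak white noise, so that the perturbation it causes can be removed by least squares. The next lemma supplies both. We write $\hat u$ for the unitary Fourier transform.

**Lemma 2.** *Let $T\subset\mathbb R^D$ be compact, convex and symmetric. Let $L=2^m\ge2$ and $\varepsilon>0$ satisfy*
$$
w(T\cap\varepsilon B)\lesssim\varepsilon\sqrt L,\qquad
\Big(\sum_{j=0}^m\big(2^je_{2^j}(T)\big)^{2/3}\Big)^{3/2}\lesssim L\varepsilon. \tag{4}
$$
*Then there are $\tau\asymp\varepsilon/\sqrt L$ and a real function $u$ with $\int u^2=1$ such that:*

(a) *$u$ is supported in a translate of $4L\,T^\circ$;*

(b) *$u^2\le e^{CL}\gamma$, where $\gamma$ is the density of $N(0,(2\tau)^{-2}I)$;*

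(c) *the probability density $q=|\hat u|^2$ satisfies $W_2(q,N(0,\tau^2I))\lesssim\varepsilon$.*

*The constants depend only on those in* (4)*, and not on $D$.*

**Remark.** Forming a positive kernel from a function of small Dirichlet energy is a classical device in approximation theory [28]. The least such energy on a convex body is the subject of Naor's reverse Faber–Krahn problem [18], solved in [5] by a different method from the one used here. Lemma 2 concerns a Gaussian-weighted energy for a body in arbitrary position. The Gaussian weight allows the bound to ignore all entropy numbers beyond $e_L$.

## 3. Convergence of posterior distributions and minimax optimality

Let $\Pi=\operatorname{DP}(\nu,P_0)$ be a Dirichlet process prior with concentration parameter $\nu>0$.

**Assumption B.** The base measure satisfies $P_0\in\mathcal P(\Theta_*)$. For some $A_0,a_0>0$,
$$
P_0(\theta+\eta B)\ge\exp(-A_0\eta^{-a_0})\qquad\text{for all }\theta\in\Theta_*,\ 0<\eta<1.
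$$

This assumption does not involve $\Theta$. Define the worst-case posterior risk and the minimax risk by
$$
\mathcal B_n(\Theta)=\sup_{G_0\in\mathcal P(\Theta)}\mathbb E_{G_0}\int W_2(G,G_0)\,d\Pi(G|X_1,\dots,X_n),
$$
$$
\mathcal R_n(\Theta)=\inf_{\hat G}\sup_{G_0\in\mathcal P(\Theta)}\mathbb E_{G_0}W_1(\hat G,G_0).
$$
The infimum includes randomized estimators, such as a draw from the posterior. Hence $\mathcal R_n\le\mathcal B_n$, and the minimax $W_r$ risk lies between them for $1\le r\le2$.

**Theorem 2 (Posterior contraction).** *Suppose Assumption B holds.*

(a) *If $\operatorname{Diam}(\Theta)\ge1/\ell$, then $\mathcal B_n(\Theta)\lesssim(\log\ell)^{5/2}\,\Phi_\ell(\Theta)$.*

(b) *Under* (E), $\mathcal B_n(\Theta)\lesssim(\log\ell/\ell)^{\min(s,1)}$.

**Theorem 3 (Lower bounds).**

(a) *If $\operatorname{Diam}(\Theta)\ge1/\ell$, then $\mathcal R_n(\Theta)\gtrsim(\log\ell)^{-3}\,\Phi_\ell(\Theta)$.*

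(b) *Let $1\le k\le\ell/\log\ell$. If $\Theta$ contains a $k$-dimensional convex set of volume radius $v$, then $\mathcal R_n(\Theta)\gtrsim kv\log\ell/\ell$.*

Parts (a) together establish (1):
$$
\frac{\Phi_{\log n}(\Theta)}{(\log\log n)^{3}}\ \lesssim\ \mathcal R_n(\Theta)\ \le\ \mathcal B_n(\Theta)\ \lesssim\ (\log\log n)^{5/2}\,\Phi_{\log n}(\Theta). \tag{5}
$$

**Remark.** The bounds (5) are uniform over all closed convex $\Theta\subset\Theta_*$ of diameter at least $1/\log n$. They require neither symmetry nor regular decay of the entropy numbers. We do not claim that the powers of $\log\log n$ in (5) are optimal. Parts (b) remove this gap in the main examples.

## 4. Examples

### 4.1. Gaussian process base measures

Let $P_0$ be the law of $(j^{-s_0-1}g_j)_{j\ge1}$ conditioned to lie in $\Theta_*$. We check Assumption B.

Let $|\theta|_*^2=\sum_j j^{2s_0}\theta_j^2$. Given $\theta\in\Theta_*$, keep its first $d=\lceil\eta^{-1/s_0}\rceil$ coordinates and multiply by $1-\eta$ to obtain $\theta'$. The $|\cdot|_*$-ball of radius $R\eta$ around $\theta'$ lies in $\Theta_*\cap(\theta+3R\eta B)$. The Cameron–Martin norm of $\theta'$ is at most $Rd$. The centered ball of the same radius has Gaussian probability at least $\exp(-C\eta^{-2})$. The Cameron–Martin formula now gives Assumption B.

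### 4.2. Smoothness classes

Let $\Theta$ be a ball of the Besov space $B^\beta_{p,q}([0,1]^d)$, expressed in a wavelet basis ordered by resolution. Assume $1\le p,q\le\infty$ and $\beta/d>(1/p-1/2)_+$. Then (A2) holds for small $s_0$ and large $R$.

**Corollary.** *Suppose Assumptions A and B hold and $\beta/d\notin\{1/2,1\}$. Then*
$$
\mathcal R_n(\Theta)\asymp\mathcal B_n(\Theta)\asymp\Big(\frac{\log\log n}{\log n}\Big)^{\min(\beta/d,\,1)}.
$$
*For $\beta/d\in\{1/2,1\}$, both risks are of order $(\log n)^{-\beta/d}$ up to powers of $\log\log n$. The constants may depend on the Besov ball.*

*Proof.* Put $s=\beta/d$. We have $e_k(\Theta)\asymp k^{-s}$ [8], so Theorem 2(b) gives the upper bound. On $k$ coordinates of a suitable resolution level, $\Theta$ contains a cube of side $ck^{-s-1/2}$. Its volume radius is of order $k^{-s}$. Apply Theorem 3(b) with $k=1$ and with $k=\lfloor\ell/\log\ell\rfloor$. The last statement follows from (5). ∎

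The rate does not depend on the degree of ill-posedness $b$. It also holds for the spatially inhomogeneous classes $p<2$, for which linear approximation is slower than the entropy rate. The prior need not be told $\beta$, $p$ or $q$.

### 4.3. Shape constraints

Use the Haar basis of $L^2[0,1]$. Functions that are uniformly bounded and of uniformly bounded variation lie in some $\Theta_*$ with $s_0<1/2$.

The class of monotone functions from $[0,1]$ to $[0,1]$ has $e_k\asymp k^{-1}$. By (5), the law of a random monotone curve is recovered at the rate $1/\log n$, up to iterated logarithms.

The class of convex functions from $[0,1]$ to $[0,1]$ has $e_k\asymp k^{-2}$ [12]. Theorem 2(b), and Theorem 3(b) with $k=1$, give the exact rate $\log\log n/\log n$. The same exact rate holds for every fixed $\Theta$ that contains more than one point and satisfies (E) with $s>1$.

## 5. Proofs

We use the following published results. All constants in them are universal.

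**(F1) Entropy duality** [1]. There is $a\ge1$ such that $N(B,atT^\circ)\le N(T,tB)^a$ for every compact symmetric convex $T\subset\mathbb R^D$ and every $t>0$. If $T$ has empty interior, one applies the theorem in its linear span.

**(F2) The $\ell$-position** of Figiel, Tomczak-Jaegermann and Pisier [23, Chapters 2–3]. For a symmetric convex body $A\subset\mathbb R^d$ with gauge $\|\cdot\|_A$, there is a positive definite matrix $U$ with $\mathbb E\|Ug\|_A=1$ and $w(U^{-1}A)\lesssim d\log(d+1)$.

**(F3) The Gaussian transportation and logarithmic Sobolev inequalities** [26, Chapter 9]. For a smooth probability density $q$ with finite second moment,
$$
W_2^2(q,N(0,\tau^2I))\le\int_{q>0}|z+\tau^2\nabla\log q(z)|^2q(z)\,dz.
$$

**(F4) Entropy and volume inequalities** [2, 23]. For a bounded set $A\subset\mathbb R^d$, the inequalities of Dudley and Sudakov are
$$
w(A)\lesssim\int_0^\infty\sqrt{\log N(A,tB)}\,dt,\qquad e_k(A)\lesssim \frac{w(A)}{\sqrt k}.
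$$
For compact convex $A$, Urysohn's inequality gives $v_k(A)\lesssim w(A)/\sqrt k$, and the Rogers–Shephard inequality gives $v_k(A-A)\le4v_k(A)$. The formulas of Steiner and Kubota give
$$
N(A,2\delta B)\le\frac{\operatorname{vol}(A+\delta B)}{\operatorname{vol}(\delta B)}\le1+\sum_{j=1}^d\binom dj\Big(\frac{v_j(A)}\delta\Big)^j. \tag{6}
$$

Two further geometric lemmas are proved in Section 5.4. The first is a variant of an estimate of Milman and Szarek [17] and follows their approach. The second uses a dimension-halving argument in the manner of Milman and Pisier [16]. In both, $S\subset\mathbb R^D$ is compact, convex and symmetric, and $L\ge2$ is an integer.

**Lemma 3.** *Suppose $S\subset rB$, and let $\eta\ge e_L(S)$ be positive. There is a symmetric set $\mathcal N\subset S$ of at most $2^{L+1}$ points with $S\subset\mathcal N+2\eta B$. Its convex hull $T$ satisfies*
$$
w(T\cap tB)\lesssim\big(t+\eta\log(2+Dr/\eta)\big)\sqrt L\qquad\text{for all }t>0.
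$$

**Lemma 4.** *We have*
$$
\Phi_L(S)\lesssim\log^3(LD)\,\Big(e_L(S)+\max_{k\le L}\frac kL\,v_k(S)\Big).
$$

### 5.1. Proofs of the identifiability results

**Proof of Lemma 1.** Let $\mathrm{He}_m(x)=\mathbb E(x+\mathrm iZ')^m$ be the Hermite polynomials, where $Z'\sim N(0,1)$. The statistic $U_\beta(x)=\prod_j\kappa_j^{-\beta_j}\mathrm{He}_{\beta_j}(x_j)$ is unbiased for $\theta^\beta$.

For independent standard normal $Z,Z'$ we have $\mathbb E|Z+\mathrm iZ'|^{2m}=2^mm!$. Hence $\mathbb E\,\mathrm{He}_m(t+Z)^2\le(|t|+\sqrt{2m})^{2m}$. Under every $p_G$, the second moment of $U_\beta$ is therefore at most $V^2$, where $V=\big(c_0^{-1}D^b(R+\sqrt{2J})\big)^J$. By the Cauchy–Schwarz inequality,
$$
\Big|\int U_\beta(p_G-p_{G'})\,d\mu\Big|\le2\sqrt2\,V\,h(p_G,p_{G'}).\qquad∎
$$

**Proof of Lemma 2.** If $T=\{0\}$, take $\tau=\varepsilon/\sqrt L$ and $u=\sqrt\gamma$. Otherwise, put $K=LT^\circ$ and, for $0\le j\le m$,
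$$
x_j=2^je_{2^j}(T),\qquad\Sigma=\sum_{i=0}^m x_i^{2/3},\qquad t_j=\frac{x_j^{2/3}}\Sigma,\qquad\rho_j=\frac{t_jL}{a\,e_{2^j}(T)}.
$$
Then $\sum_jt_j=1$. From (F1) and (4),
$$
N(\rho_jB,t_jK)\le2^{a2^j},\qquad
\sum_{j=0}^m\Big(\frac{2^j}{\rho_j}\Big)^2=\frac{a^2\Sigma^3}{L^2}\lesssim\varepsilon^2,\qquad
\rho_m\ge\frac{L^2}{a\Sigma^{3/2}}\gtrsim\frac L\varepsilon. \tag{7}
$$
Since $T\subset2e_1(T)B$, we also have $\rho_0B\subset2K$.

*Step 1: a first cutoff.* Define $\tau$ by $(2\tau)^{-1}=c\sqrt L/\varepsilon$, with $c$ to be chosen. Let $\xi\sim\gamma$, and put
$$
H(\xi)=\sup_{x\in T\cap\varepsilon B}\langle\xi,x\rangle.
$$
By (4) and Markov's inequality, $H(\xi)\le CcL$ with probability at least $1/2$. Moreover $(T\cap\varepsilon B)^\circ\subset T^\circ+\varepsilon^{-1}B$. By (7), we can thus choose $c$ so that $K+\frac12\rho_mB$ has $\gamma$-measure at least $1/2$. Let
$$
\varphi_0(\xi)=\Big(1-\frac2{\rho_m}\operatorname{dist}\big(\xi,K+\tfrac12\rho_mB\big)\Big)_+.
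$$
Call $\int\varphi^2\gamma$ the *mass* of a function $\varphi$, and $\int|\nabla\varphi|^2\gamma$ its *energy*. The function $\varphi_0$ is supported in $K+\rho_mB$. Its mass is at least $1/2$, and its energy is at most $4\rho_m^{-2}\lesssim\varepsilon^2$.

*Step 2: splitting at one scale.* Let $1\le j\le m$, and let $\varphi$ be a bounded Lipschitz function supported in a translate of $tK+\rho_jB$. By (7), its support is covered by $N\le2^{a2^j}$ translates $K_1,\dots,K_N$ of $(t+t_j)K$. Put
$$
\omega_j=\frac{\log(2N)}{\rho_{j-1}}\lesssim\frac{2^{j-1}}{\rho_{j-1}},\qquad
\psi_i=\Big(e^{-\omega_j\operatorname{dist}(\cdot,K_i)}-\frac1{2N}\Big)_+,\qquad
\chi_i=\frac{\psi_i}{|\psi|},
$$
where $|\psi|^2=\sum_i\psi_i^2$. On the support of $\varphi$ we have $|\psi|\ge1/2$. Almost everywhere on that set,
$$
\sum_i|\nabla\chi_i|^2\le\frac{\sum_i|\nabla\psi_i|^2}{|\psi|^2}
\le\omega_j^2\,\frac{\big(|\psi|+1/(2\sqrt N)\big)^2}{|\psi|^2}\le4\omega_j^2.
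$$
Each piece $\chi_i\varphi$, extended by zero, is Lipschitz and is supported in $K_i+\rho_{j-1}B$. Since $\sum_i\chi_i^2=1$, the cross terms in the gradients cancel; this is the IMS localization identity [25]. Thus
$$
\sum_i(\chi_i\varphi)^2=\varphi^2,\qquad
\sum_i|\nabla(\chi_i\varphi)|^2\le|\nabla\varphi|^2+4\omega_j^2\varphi^2. \tag{8}
$$

*Step 3: selecting a piece.* Starting from $\varphi_0$, apply Step 2 to every current piece, for $j=m,m-1,\dots,1$. This produces at most $M=2^{2aL}$ functions with values in $[0,1]$. Each is supported in a translate of $2K+\rho_0B\subset4K$.

By (7) and (8), their total mass is at least $1/2$ and their total energy is $\mathcal E\lesssim\varepsilon^2$. The pieces of mass below $1/(4M)$ have total mass at most $1/4$. So some piece $\varphi$ has mass $m_\varphi\ge1/(4M)$ and energy at most $4\mathcal Em_\varphi$. The function $u=\varphi\sqrt{\gamma/m_\varphi}$ satisfies (a) and (b).

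*Step 4: comparison with white noise.* We have $\nabla u+2\tau^2\xi u=\sqrt{\gamma/m_\varphi}\,\nabla\varphi$. Plancherel's identity gives
$$
\int|z\hat u+2\tau^2\nabla\hat u|^2\,dz\le4\mathcal E.
$$
The density $q=|\hat u|^2$ is smooth by (b), and it has a finite second moment because $\nabla u\in L^2$. It satisfies
$$
zq+\tau^2\nabla q=\operatorname{Re}\big(\overline{\hat u}\,(z\hat u+2\tau^2\nabla\hat u)\big).
$$
Hence the right-hand side of (F3) is at most $4\mathcal E$, which proves (c). ∎

**Proof of Theorem 1.** Let $\varepsilon$ be the right-hand side of the bound to be proved. In both cases $\varepsilon\ge L^{-2}$.

Let $P_D$ be the projection onto the first $D$ coordinates. It moves each point of $\Theta_*$ by at most $RL^{-2}$. Project both measures and translate them by a point of $P_D\Theta$. We may then assume that both are supported in $2RB\subset\mathbb R^D$, and that $G_0$ is supported on the symmetric set
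$$
S=P_D(\Theta-\Theta).
$$
The translation multiplies $\Delta_{D,J}$ by at most $(1+R)^J$.

We have $e_{2k}(S)\le2e_k(\Theta)$ and $e_1(S)\le4e_1(\Theta)$. Therefore $\Phi_L(S)\lesssim\Phi_L(\Theta)$. Under (E), we also have $\log N(S,tB)\lesssim t^{-1/s}$ for all $t>0$.

*Step 1: choice of $T$.* We find a compact symmetric convex $T\subset S$ that satisfies (4) and
$$
S\subset T+C\varepsilon B. \tag{9}
$$
The second inequality in (4) holds for every $T\subset S$. In case (a), its left side is at most $(1+\log_2L)^{3/2}L\Phi_L(S)$. In case (b), summing a geometric series bounds it by $CL^{\max(1-s,0)}$.

For the width inequality there are three cases.

- In case (a), take $T$ from Lemma 3 with $\eta=e_L(S)+L^{-3}$. The logarithm in that lemma is $O(\log L)$, and $\eta\log L\lesssim\varepsilon$.
- In case (b) with $s>1/2$, take $T=S$. Since $\varepsilon\ge L^{-s}$, Dudley's inequality gives $w(S\cap\varepsilon B)\lesssim\int_0^\varepsilon t^{-1/(2s)}dt\lesssim\varepsilon\sqrt L$.
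- In case (b) with $s<1/2$, take $T$ from Lemma 3 with $\eta=C\varepsilon$. Then $w(T)=w(\mathcal N)\lesssim\int_0^\infty\min(L,t^{-1/s})^{1/2}dt\lesssim\varepsilon\sqrt L$.

Let $u,q,\tau$ be given by Lemma 2, and let $Z\sim q$.

*Step 2: removing the added noise.* Let $\pi$ be the nearest-point map onto $T$. We use the usual local-width argument for least squares; see, for example, [4].

For $t\in T$, the vector $v=\pi(t+\tau g)-t$ lies in $2T$ and satisfies $|v|^2\le\tau\langle g,v\rangle$. If $|v|>2\varepsilon$, then $\varepsilon v/|v|\in T\cap\varepsilon B$, and so $|v|\le\tau H(g)/\varepsilon$. The function $H$ is $\varepsilon$-Lipschitz. The Gaussian Poincaré inequality and (4) give $\mathbb EH(g)^2\lesssim\varepsilon^2L$. Hence $\mathbb E|v|^2\lesssim\varepsilon^2$.

The map $\pi$ is 1-Lipschitz. By (9) and Lemma 2(c), it follows that
$$
\mathbb E|\pi(\theta+Z)-\theta|^2\lesssim\varepsilon^2\qquad\text{for all }\theta\in S. \tag{10}
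$$

*Step 3: derivatives of the mollifier.* Let $J\ge L$ be an integer, let $\bar\xi=\int\xi u^2$, and define the seminorm
$$
M(\theta)=\Big(\int\langle\xi-\bar\xi,\theta\rangle^{2J}u(\xi)^2\,d\xi\Big)^{1/(2J)}.
$$
Lemma 2(a) gives $M\le8L$ on $T$. Lemma 2(b) and the Gaussian moment bound give, for every $\theta\in\mathbb R^D$,
$$
M(\theta)\le2e^{CL/(2J)}\,\frac{\sqrt{2J}\,|\theta|}{2\tau}\lesssim\frac{\sqrt{LJ}\,|\theta|}\varepsilon.
$$
By (9), $M\le C_1\sqrt{LJ}$ on $S$, where $C_1\ge1$ does not depend on $J$. Fix $J=\lceil(4eC_1)^2\rceil L$. Then
$$
M\le\frac J{4e}\ \text{ on }S,\qquad M_*:=\sup_{|\theta|\le1}M(\theta)\lesssim L^3. \tag{11}
$$

Write $q=|F|^2$ with $F(z)=e^{\mathrm i\langle\bar\xi,z\rangle}\hat u(z)$. Let $\partial_\theta$ be the derivative in the direction $\theta$. Plancherel's identity gives $\|\partial_\theta^iF\|_2\le M(\theta)^i$ for $i\le J$. The rule of Leibniz and the Cauchy–Schwarz inequality then give
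$$
\|\partial_\theta^Jq\|_1\le(2M(\theta))^J.
$$
The same argument, with Hölder's inequality, gives $\|\partial^\beta q\|_1\le(2M_*)^{|\beta|}$ for multi-indices of total order $|\beta|\le J$. Taylor's formula yields
$$
\Big\|q(\cdot-\theta)-\sum_{|\beta|<J}\frac{(-\theta)^\beta}{\beta!}\,\partial^\beta q\Big\|_1\le\frac{(2M(\theta))^J}{J!}. \tag{12}
$$

*Step 4: comparing the mollified measures.* Let $\delta=\Delta_{D,2J}(G,G_0)$. By (11), the right side of (12) is at most $2^{-J}$ on $S$.

The measure $G$ need not be supported on $S$. However, $M^{2J}$ is a polynomial of degree $2J$, and the absolute values of its coefficients sum to at most $(DM_*)^{2J}$. Consequently
$$
\int\frac{(2M)^J}{J!}\,dG\le\frac{2^J}{J!}\Big(\int M^{2J}dG_0+(DM_*)^{2J}\delta\Big)^{1/2}\le2^{-J}+(2DM_*)^J\sqrt\delta.
$$
Let $y(\theta)$ be one of the functions $1,\theta_1,\dots,\theta_D$. Integrating the expansion (12) gives
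$$
\Big\|\int y(\theta)\,q(\cdot-\theta)\,d(G-G_0)(\theta)\Big\|_1
\lesssim2^{-J}+(1+2DM_*)^J(\delta+\sqrt\delta)\lesssim2^{-J}. \tag{13}
$$
The last inequality holds when the constant in (3) is large, because $J\asymp L$ and both $D$ and $M_*$ are bounded by fixed powers of $L$.

*Step 5: conclusion.* Draw $\theta$ independently of $Z$, and put $\tilde\theta=\pi(\theta+Z)$. Expand
$$
|\theta-\tilde\theta|^2=|\theta|^2-2\sum_i\theta_i\tilde\theta_i+|\tilde\theta|^2.
$$
By (13) and the definition of $\delta$, its expectations under $G$ and $G_0$ differ by at most $CD2^{-J}\lesssim\varepsilon^2$. With (10), this shows that $\mathbb E|\theta-\tilde\theta|^2\lesssim\varepsilon^2$ under both measures.

By (13) with $y=1$, the two laws of $\tilde\theta$ are within $C2^{-J}$ in total variation. They are supported in $2RB$, so their $W_2$ distance is at most $C2^{-J/2}\lesssim\varepsilon$. The triangle inequality completes the proof. ∎

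### 5.2. Proof of the posterior contraction theorem

We follow the testing and prior mass method of [11], using tests of individual moments.

**Proof of Theorem 2.** *Step 1: prior mass.* Fix $G_0\in\mathcal P(\Theta)$ and $0<\eta<1/2$, and put $N=\lceil\eta^{-2}\rceil$. Sampling from $G_0$ and using (2), we find points $\theta^{(1)},\dots,\theta^{(N)}$ with
$$
\Big\|N^{-1}\sum_if_{\theta^{(i)}}-p_{G_0}\Big\|_2\lesssim\eta.
$$
Represent $G\sim\Pi$ by stick-breaking, with atoms $\vartheta_i\sim P_0$ and proportions $V_i\sim\operatorname{Beta}(1,\nu)$. The proportions $v_i=1/(N-i+1)$ would give $N$ equal weights. Consider the event
$$
|\vartheta_i-\theta^{(i)}|\le\eta,\qquad v_i-\eta/N\le V_i\le v_i\qquad(1\le i\le N).
$$
A subinterval of $[0,1]$ of length $t$ has $\operatorname{Beta}(1,\nu)$ probability at least $ct^{\max(1,\nu)}$. By Assumption B, the event has probability at least $\exp(-C\eta^{-a_0-3})$.

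On this event, the weights of $G$ are within $\sum_i|V_i-v_i|\le\eta$ of the equal weights in total variation. So $\|p_G-p_{G_0}\|_2\lesssim\eta$. By (2) and Jensen's inequality, $\|p_G\|_4$ and $\|1/p_G\|_4$ are bounded uniformly in $G$. Therefore
$$
\operatorname{KL}(p_{G_0},p_G)\le\int\frac{(p_{G_0}-p_G)^2}{p_G}\,d\mu
\le\|p_{G_0}-p_G\|_2\,\|p_{G_0}-p_G\|_4\,\|1/p_G\|_4\lesssim\eta.
$$

*Step 2: the denominator.* Put $\zeta=1/(2a_0+8)$ and $\eta=n^{-2\zeta}$, so that $\eta^{-a_0-3}=n\eta$. Let $\Lambda_n$ be the average of $\sum_i\log(p_{G_0}/p_G)(X_i)$ under the prior conditioned on the event of Step 1.

The negative part of a log-likelihood ratio has expectation at most one. Hence $\mathbb E_{G_0}(\Lambda_n)_+\le Cn\eta+1$. The inequalities of Jensen and Markov show that, with probability at least $1-Cn^{-\zeta}$,
$$
\int\prod_{i=1}^n\frac{p_G}{p_{G_0}}(X_i)\,d\Pi(G)\ge e^{-Cn\eta-\Lambda_n}\ge\exp(-2n^{1-\zeta}). \tag{14}
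$$

*Step 3: tests.* Take $C,C'$ and $D$ from Theorem 1. Choose a power of two $L\asymp\ell/\log\ell$ small enough that
$$
L\le\ell,\qquad L^{-C'L}\ge n^{-\zeta/4},\qquad(D+1)^{CL}\le n.
$$
The set $\mathcal U$ of measures that violate (3) is a union of at most $2n$ convex sets, one for each signed monomial. By Lemma 1, each corresponding convex set of densities is at Hellinger distance at least $n^{-\zeta/4}$ from $p_{G_0}$.

A density can be tested against a convex set at Hellinger distance at least $t$ with both error probabilities at most $e^{-nt^2/2}$ [14, Chapter 16]. Take the maximum of these tests. With (14) and Fubini's theorem, we obtain
$$
\mathbb E_{G_0}\Pi(\mathcal U|X_1,\dots,X_n)\le Cn^{-\zeta}+\big(2n+e^{2n^{1-\zeta}}\big)e^{-n^{1-\zeta/2}/2}\lesssim n^{-\zeta}.
$$
On $\mathcal U$ we use $W_2\le2R$, and off $\mathcal U$ we use Theorem 1. This proves (b). For (a), we also use $\Phi_L\le(\ell/L)\Phi_\ell$ and $\Phi_\ell\ge1/(4\ell^2)$. ∎

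### 5.3. Proofs of the lower bounds

We use Le Cam's two-point bound in the following form. If $G_+,G_-\in\mathcal P(\Theta)$ satisfy $\|p_{G_+}-p_{G_-}\|_1\le1/n$, then $\mathcal R_n(\Theta)\gtrsim W_1(G_+,G_-)$. For a complex measure $\sigma$ we write $p_\sigma=\int f_\theta\,d\sigma$.

**Proof of Theorem 3(a).** Let $L=\lceil\log_2(4n)\rceil$.

*Step 1: $\mathcal R_n\gtrsim e_L(\Theta)$.* For $\delta<e_L(\Theta)$, there are $2^L$ points of $\Theta$ at mutual distance at least $\delta$. Arrange them in $N=2^{L-1}\ge2n$ pairs. Consider the uniform measures on the sets that contain one point of each pair.

Two such measures that differ in $i$ pairs are at $W_1$ distance at least $i\delta/N$. If $i=1$, the laws of the samples are within $n/N\le1/2$ in total variation. Assouad's lemma gives $\mathcal R_n\gtrsim\delta$.

*Step 2: $\mathcal R_n\gtrsim(k/L)\,v_k(\Theta)$ for $k\le2L$.* We construct a character that is hard to predict from one observation. We then multiply its bias by convolution, as in the XOR lemma for independent bits.

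Let $P$ be an orthogonal projection of rank $k$ such that $P\Theta$ has volume radius $v>0$. Put $r=ve^{-R^2-4}$. The Minkowski–Hlawka theorem provides lattice packings of density at least $2^{-k}$. So the range of $P$ contains a lattice $\Lambda$ with minimal distance $r$ and covolume at most the volume of a ball of radius $r$.

By averaging over translations, some coset of $\Lambda$ meets $P\Theta$ in a set $\mathcal X$ of $N\ge(v/r)^k$ points. For each $x\in\mathcal X$, choose $\theta_x\in\Theta$ with $P\theta_x=x$.

Let $\chi(x)=e^{\mathrm i\langle\omega,x\rangle}$, where $\omega$ is uniform on a fundamental domain of $2\pi\Lambda^*$ and $\Lambda^*$ is the dual lattice. The variables $\chi(x)$, $x\in\mathcal X$, are orthonormal. By (2),
$$
\mathbb E_\omega\Big\|N^{-1}\sum_x\chi(x)f_{\theta_x}\Big\|_2^2\le\frac{e^{R^2}}N\le e^{-4k}.
$$
Fix $\omega$ for which $F=N^{-1}\sum_x\chi(x)f_{\theta_x}$ satisfies $\|F\|_1\le e^{-2k}$. Put $m=\lceil L/k\rceil\le3L/k$ and
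$$
\sigma=N^{-m}\sum_{x_1,\dots,x_m\in\mathcal X}\chi(x_1+\dots+x_m)\,\delta_{(\theta_{x_1}+\dots+\theta_{x_m})/m}.
$$
By convexity, $\sigma$ is supported on $\Theta$.

Consider the Markov kernel that averages $m$ observations and adds independent white noise of variance $1-1/m$. It maps $F^{\otimes m}$ to $p_\sigma$. Markov kernels contract the total variation norm, so
$$
\|p_\sigma\|_1\le e^{-2km}\le n^{-2}.
$$

The phase of $\sigma$ at an atom $\theta$ is $\chi(mP\theta)$. There is therefore no cancellation in $\sigma$, and its total variation norm is one. The projections of its atoms lie in a coset of $\Lambda/m$. Atoms with different phases are thus at distance at least $r/m$.

Either the real or the imaginary part of $\sigma$ has total variation norm at least $1/2$. Its positive and negative parts have masses that differ by at most $n^{-2}$. Normalize them to probability measures $G_+$ and $G_-$. Then
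$$
\|p_{G_+}-p_{G_-}\|_1\lesssim n^{-2},\qquad W_1(G_+,G_-)\ge\frac rm\gtrsim\frac{kv}L.
$$
The two-point bound proves the claim.

*Step 3: passage to entropy numbers.* Let $D=\lceil L^{2/s_0}\rceil$ and $S=P_D(\Theta-\Theta)$. Then
$$
e_k(\Theta)\le e_k(S)+RL^{-2},\qquad e_{2L}(S)\le2e_L(\Theta),\qquad v_k(S)\le4v_k(\Theta).
$$
Apply Lemma 4 with $2L$ in place of $L$. Steps 1 and 2 give
$$
\Phi_\ell(\Theta)\lesssim\Phi_{2L}(S)+L^{-2}\lesssim(\log\ell)^3\,\mathcal R_n(\Theta)+L^{-2}.
$$
Step 2 with $k=1$ gives $\mathcal R_n\gtrsim\operatorname{Diam}(\Theta)/L\gtrsim L^{-2}$, which absorbs the last term. ∎

**Proof of Theorem 3(b).** We use moment matching, as in [27]. Let $J=\lceil5\ell/\log\ell\rceil$ and $\delta=kv/(6J)$. A maximal $\delta$-separated subset of the given convex set has at least $(6J/k)^k$ points. The polynomials of degree at most $J$ on its affine hull form a space of dimension
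$$
\binom{J+k}k\le\Big(\frac{2eJ}k\Big)^k<\Big(\frac{6J}k\Big)^k.
$$
Hence some nonzero signed measure on the separated set annihilates all these polynomials. Normalize it to $\sigma=G_+-G_-$, where $G_\pm$ are probability measures with disjoint supports. Then $W_1(G_+,G_-)\ge\delta$. By (2), for large $n$,
$$
\|p_\sigma\|_2^2=\sum_{i>J}\frac1{i!}\iint\langle\kappa\theta,\kappa\theta'\rangle^i\,d\sigma(\theta)\,d\sigma(\theta')
\le4\sum_{i>J}\frac{R^{2i}}{i!}\le n^{-4}.
$$
The two-point bound completes the proof. ∎

### 5.4. Proofs of the auxiliary lemmas

**Proof of Lemma 3.** Cover $S$ by $2^L$ balls of radius $\eta$. Choose a point of $S$ in each ball that meets $S$, and add the negatives of these points. This gives $\mathcal N$.

For each $x,y\in\mathcal N$, write $(x+y)/2=z+d$ with $z\in\mathcal N$ and $|d|\le2\eta$. Let $\mathcal D$ be the set of the resulting vectors $d$. It has at most $4^{L+1}$ elements. By induction on $i$, every average of $2^i$ points of $\mathcal N$ lies in $\mathcal N+i\operatorname{conv}\mathcal D$.

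Every point of $T$ is the mean of a random point of $\mathcal N$. By Maurey's sampling argument, it is within $r2^{-i/2}$ of an average of $2^i$ points of $\mathcal N$. Choose $i\ge1$ with $i\lesssim\log(2+Dr/\eta)$ so that this distance is at most $\eta/\sqrt D$. Then
$$
T\cap tB\ \subset\ \big(\mathcal N\cap(t+2i\eta+\eta)B\big)+i\operatorname{conv}\mathcal D+\frac\eta{\sqrt D}B.
$$
A set of $N$ points of norm at most $\rho$ has width at most $\rho\sqrt{2\log N}$. The last set in the display has width at most $\eta$. Adding the three widths proves the lemma. ∎

**Proof of Lemma 4.** Assume $S\ne\{0\}$. Put
$$
\eta=e_L(S)+\max_{j\le L}\frac jL\,v_j(S),\qquad\lambda=\log(LD).
$$
Then $S\subset v_1(S)B\subset L\eta B$. Lemma 3 gives a symmetric convex $T\subset S$ with $S\subset T+2\eta B$ and $w(T\cap\eta B)\lesssim\lambda\eta\sqrt L$.

For $j\le L$ we have $v_j(T)\le\eta L/j$. For $j>L$, we note that $T$ is covered by $2^L$ translates of $2(T\cap\eta B)$. Urysohn's inequality then gives $v_j(T)\le4v_j(T\cap\eta B)\lesssim\lambda\eta\sqrt{L/j}$. Fix $1\le k\le L$. The two estimates show that
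$$
\sqrt j\,v_j(T)\lesssim\frac{\lambda\eta L}{\sqrt k}\qquad\text{for all }j\ge k/2. \tag{15}
$$

We next describe one halving step. Let $A$ be an orthogonal projection of $T$ of dimension $d>k$, regarded as a body in its span. Take $U$ from (F2), and put $j=\lfloor d/2\rfloor\ge k/2$. Let $Q$ be the projection onto the span of $j$ leading eigenvectors of $U$, and let $\alpha$ be the $j$th largest eigenvalue.

By Markov's inequality, $QUg\in2QA$ with probability at least $1/2$. The density of $QUg$ is at most $(\sqrt{2\pi}\,\alpha)^{-j}$. Comparing volumes gives $\alpha\sqrt j\lesssim v_j(T)$.

The covariance of $(I-Q)g$ is at most $\alpha^2U^{-2}$. By Jensen's inequality, (F2) and (15),
$$
w((I-Q)A)\le\alpha\,w(U^{-1}A)\lesssim\sqrt j\,v_j(T)\log(d+1)\lesssim\frac{\lambda^2\eta L}{\sqrt k}.
$$

Start from $A=T$, and replace $A$ by $QA$ until its dimension is at most $k$. This takes $O(\lambda)$ steps. We obtain an orthogonal projection $P$ of rank at most $k$ with $w((I-P)T)\lesssim\lambda^3\eta L/\sqrt k$. Sudakov's inequality gives
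$$
e_k((I-P)T)\lesssim\lambda^3\eta L/k.
$$
Now apply (6) to $PT$ with $\delta=\eta L/k$. For $j\le k$ we have $(v_j(PT)/\delta)^j\le(k/j)^j\le2^k$. Hence $N(PT,2\delta B)\le4^k$, and
$$
e_{3k}(S)\le e_{2k}(PT)+e_k((I-P)T)+2\eta\lesssim\lambda^3\eta L/k.
$$
This holds for every $k\le L$. Since also $e_2(S)\le e_1(S)\le L\eta$, we conclude that $\Phi_L(S)\lesssim\lambda^3\eta$. ∎
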